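\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{Diag}{Infinite-Dimensional Diagonalization Theorem}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\PC}{\mathsf{PC}}

\begin{document}

\title{Infinite-dimensional diagonalization by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Diagonalizable algebra, finite topology, Jordan decomposition, pseudocompact ring, Wedderburn--Artin theorem}

\subjclass[2020]{Primary: 15A04, 16S50; Secondary: 15A27, 16W80}

\begin{abstract}
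Iovanov, Mesyan, and Reyes showed that diagonalizability of a closed algebra of operators on an arbitrary vector space is determined by its structure as a topological algebra. Their proof rests on the structure theory of semisimple pseudocompact rings. We give a proof that needs only Lagrange interpolation and the Jordan decomposition of a single operator. Independently, we give a short, self-contained proof of the equivalence of all eight conditions in their infinite-dimensional Wedderburn--Artin theorem, using neither Gabriel duality nor Leptin's structure theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a nonzero $K$-vector space $V$. An algebra of operators $A \subseteq \End(V)$ is \emph{diagonalizable} if $V$ has a basis of common eigenvectors for $A$. When $V$ is finite-dimensional, this happens exactly when $A \cong K^n$ for some $n$. In infinite dimensions the abstract algebra no longer decides the matter, since $K[x]$ acts faithfully both with and without a basis of eigenvectors when $K$ is infinite. Iovanov, Mesyan, and Reyes found that the missing information is carried by the \emph{finite topology} on $\End(V)$, that of pointwise convergence on the discrete space $V$. Their main result~\cite[Theorem~4.10]{IMR} is the following; its terms are recalled in Section~\ref{sec:topology}.

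\begin{Diag}
For a closed commutative subalgebra $A$ of $\End(V)$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is diagonalizable;
\item there is an isomorphism of topological algebras $A \cong K^\Omega$, where $1 \leq \Omega \leq \dim(V)$;
\item $A$ is the closed linear span of orthogonal idempotents $E_i$ with $\sum E_i = 1$.
\end{enumerate}
Over an algebraically closed field, two more conditions may be added:
\begin{enumerate}[label=(\alph*), resume]
\item $A$ is $K$-pseudocompact and its Jacobson radical is zero;
\item $A$ is $K$-pseudocompact and topologically reduced.
\end{enumerate}
\end{Diag}

The difficulty lies in passing from (a) to (b), and from (d) or (e) back to (a). In~\cite{IMR} both passages go through a Wedderburn--Artin theorem for pseudocompact rings, the essential step of which is quoted from Gabriel~\cite{G} or Warner~\cite{Warner}. That theorem is combined with a study of the radical of an inverse limit and of the category of function algebras $K^X$. (The authors note that the duality between this category and sets, which they use to bound $\Omega$, could be avoided.)

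We replace this theory by two observations. First, a diagonalizable algebra is an algebra of functions on its set of joint eigenvalues, and it separates the points of that set. By Lagrange interpolation, it contains every function once it is closed. Second, under~(e) the projections onto the generalized eigenspaces of any $T \in A$ are limits of polynomials in $T$. So the nilpotent part of $T$ on each of these spaces belongs to $A$, and must vanish. We work with the operators throughout, and never need to know the structure of an abstract pseudocompact algebra.

The Wedderburn--Artin theorem just mentioned~\cite[Theorem~3.10]{IMR} is the second major result of that paper. It gives seven characterizations of the topological rings $\prod \End_{D_i}(V_i)$, and its proof uses Gabriel duality together with the structure theorem for semisimple linearly compact rings, which goes back to Leptin~\cite{Leptin}. Although diagonalization no longer depends on it, we prove it in full as Theorem~\ref{thm:WA}, using only Zorn's lemma and the basic facts about abstract semisimple modules and the Jacobson radical.

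Several later papers are close to this one. Mesyan gave a direct proof of the polynomial criterion for a \emph{single} operator to be diagonalizable, and described generalized eigenspaces in infinite dimensions~\cite{M1}; he went on to study triangularizable algebras~\cite{M2}. Iusenko and MacQuarrie~\cite{IM} gave a largely self-contained account of semisimplicity for pseudocompact algebras over a field. It could replace the step quoted in~\cite{IMR} for conditions (d) and~(e), but it too proceeds by classifying the abstract algebras. Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{PS} characterized the rings $\prod \End_{D_i}(V_i)$ through their discrete modules and contramodules. Our individual tools are classical and are credited where they appear. What we offer is the shorter route through them.

\subsection{A guide to the proofs}

Section~\ref{sec:topology} contains two interpolation lemmas, and Section~\ref{sec:diagonal} deduces the diagonalization theorem from them. A reader interested only in that theorem can stop there. Section~\ref{sec:WA} treats the Wedderburn--Artin theorem. No result of the papers discussed above is assumed.

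\subsection{Conventions}

Rings have an identity, which their subrings share, and modules are left modules unless we say otherwise. The Jacobson radical of $R$ is written $J(R)$. Topologies are Hausdorff, $K$ is discrete, and products carry the product topology. Numbered references to~\cite{IMR} follow the version dated July 30, 2016.

\section{Approximation in $\End(V)$}
\label{sec:topology}

\subsection{The finite topology}

A basic neighborhood of $T \in \End(V)$ consists of the operators that agree with $T$ on a given finite set of vectors. It is enough to take these vectors from a fixed spanning set. The same definition applies to vector spaces over a division ring.

An infinite sum means the limit of the net of its finite subsums. An operator $T$ is \emph{topologically nilpotent} if $T^n \to 0$, that is, if each vector is killed by some power of $T$. An algebra is \emph{topologically reduced} if $0$ is its only topologically nilpotent element. It is \emph{$K$-pseudocompact} if it is complete and has a neighborhood basis at $0$ of ideals of finite codimension (equivalently, if it is an inverse limit of finite-dimensional discrete algebras).

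We call a homomorphism of topological groups an \emph{embedding} if it is a homeomorphism onto its image. This holds as soon as the preimages of a neighborhood basis at $0$ form a neighborhood basis at $0$.

\subsection{Two interpolation lemmas}

The first lemma is the discrete form of the Stone--Weierstrass theorem, and its proof is Lagrange's formula.

\begin{lemma}\label{lem:lagrange}
A subalgebra $C \subseteq K^X$ that separates the points of the set $X$ is dense in~$K^X$.
\end{lemma}

\begin{proof}
For $x \neq y$ in $X$, choose $f \in C$ with $f(x) \neq f(y)$ and put $f_{xy} = (f - f(y))/(f(x) - f(y))$. This element of $C$ is $1$ at $x$ and $0$ at $y$. Given $g \in K^X$ and a finite set $F \subseteq X$, the function
\[
\sum_{x \in F} g(x) \prod_{y \in F \setminus \{x\}} f_{xy}
\]
lies in $C$ and agrees with $g$ on $F$.
\end{proof}

The second is the usual construction of the Jordan--Chevalley decomposition~\cite[Section~4.2]{Humphreys}, carried out on finitely many vectors at a time. For its first assertion, see also~\cite[Theorem~8]{M1}.

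\begin{lemma}\label{lem:jordan}
Suppose that $K$ is algebraically closed, that $T \in \End(V)$, and that each vector lies in a finite-dimensional $T$-invariant subspace. Put $V^\lambda = \bigcup_n \ker (T-\lambda)^n$. Then $V = \bigoplus_{\lambda \in K} V^\lambda$, and the corresponding projections $E_\lambda$ lie in the closure of $K[T]$.
\end{lemma}

\begin{proof}
Any finitely many vectors lie in a finite-dimensional invariant subspace, so the decomposition follows from the finite-dimensional case. Fix $\lambda \in K$ and a finite subset $F$ of the spanning set $\bigcup_\mu V^\mu$. Choose a finite set $\Lambda \ni \lambda$ of scalars and $n \geq 1$ with $F \subseteq \bigcup_{\mu \in \Lambda} \ker (T-\mu)^n$. The Chinese Remainder Theorem gives $p \in K[x]$ such that
\[
p \equiv 1 \pmod{(x-\lambda)^n}, \qquad p \equiv 0 \pmod{(x-\mu)^n} \quad \text{for } \mu \in \Lambda \setminus \{\lambda\}.
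\]
Then $p(T)$ agrees with $E_\lambda$ on $F$.
\end{proof}

\section{Diagonalizable subalgebras}
\label{sec:diagonal}

We prove the theorem in a form that requires commutativity in only one of the conditions.

\begin{theorem}\label{thm:diag}
For a closed subalgebra $A$ of $\End(V)$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $A$ is diagonalizable;
\item there is an isomorphism of topological algebras $A \cong K^\Omega$ for some cardinal $\Omega$;
\item $A$ is the closed linear span of orthogonal idempotents $E_i$ with $\sum E_i = 1$.
\end{enumerate}
Any $\Omega$ as in~(b) satisfies $1 \leq \Omega \leq \dim(V)$. If $K$ is algebraically closed, the list extends to:
\begin{enumerate}[label=(\alph*), resume]
\item $A$ is commutative and $K$-pseudocompact, and $J(A) = 0$;
\item $A$ is $K$-pseudocompact and topologically reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
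(a)$\Rightarrow$(b). Let $\B$ be a basis of common eigenvectors. Each $b \in \B$ defines a function $\chi_b \colon A \to K$ by $Tb = \chi_b(T)b$. Let $X$ be the set of distinct functions so obtained, and define an algebra homomorphism
\[
\Phi \colon K^X \to \End(V), \qquad \Phi(f)b = f(\chi_b)b \quad (b \in \B).
\]
The operator $\Phi(f)$ kills $b_1, \dots, b_n \in \B$ exactly when $f$ vanishes at $\chi_{b_1}, \dots, \chi_{b_n}$, so $\Phi$ is an embedding. Each $T \in A$ is the image of the function $\chi \mapsto \chi(T)$, and these functions separate the points of $X$. Thus the closed subalgebra $\Phi^{-1}(A)$ is all of $K^X$ by Lemma~\ref{lem:lagrange}, and $\Phi$ is an isomorphism onto~$A$.

(b)$\Rightarrow$(c). The characteristic functions $e_i$ of the points of $\Omega$ are nonzero orthogonal idempotents, and $f = \sum f(i)e_i$ for every $f \in K^\Omega$, including $f = 1$. Their images $E_i \in A$ therefore satisfy~(c). One nonzero vector from the range of each $E_i$ gives a linearly independent family, so $\Omega \leq \dim(V)$. Also $\Omega \geq 1$, since $A \neq 0$.

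(c)$\Rightarrow$(a). As $\sum E_i = 1$, each $v \in V$ is a finite sum of vectors $w = E_i v$. Every $E_j$ sends such a $w$ into $Kw$. So does every linear combination of the $E_j$, and hence so does every element of $A$. Thus the common eigenvectors of $A$ span $V$, and they contain a basis.

(b)$\Rightarrow$(d). The commutative algebra $K^\Omega$ is the inverse limit of its finite subproducts. The kernels of its coordinate maps are maximal ideals with zero intersection.

(d)$\Rightarrow$(e). Let $T \in A$ be topologically nilpotent and let $S \in A$. By commutativity each vector is killed by a power of $ST$. So $\sum_{n \geq 0} (ST)^n$ converges in $\End(V)$ to an inverse of $1 - ST$, and this inverse lies in the closed algebra $A$. Hence $T \in J(A) = 0$.

(e)$\Rightarrow$(a), for $K$ algebraically closed. The annihilator in $A$ of any $v \in V$ is open, so it has finite codimension, and the invariant subspace $Av$ is finite-dimensional. Thus Lemma~\ref{lem:jordan} applies to every $T \in A$, and its projections $E_\lambda$ lie in $A$. The element $(T - \lambda)E_\lambda$ of $A$ is topologically nilpotent by the definition of $V^\lambda$, so it is zero. Consequently
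\begin{equation}\label{eq:spectral}
T = \sum_{\lambda \in K} \lambda E_\lambda,
\end{equation}
where only finitely many terms are nonzero on any finite-dimensional subspace.

Now fix $v \in V$. By~\eqref{eq:spectral}, the finite-dimensional image of $A$ in $\End(Av)$ is spanned by the restrictions of finitely many idempotents $P_1, \dots, P_m \in A$. These commute: for an idempotent $P \in A$ and any $S \in A$, the elements $PS(1-P)$ and $(1-P)SP$ have square zero and so vanish, giving $PS = PSP = SP$. Expanding the product in
\[
v = \prod_{j=1}^m \bigl(P_j + (1 - P_j)\bigr) v
\]
writes $v$ as a sum of vectors of $Av$, each of which is fixed or killed by each $P_j$. The nonzero terms are common eigenvectors of $A$. So these eigenvectors span $V$, and~(a) follows.
\end{proof}

The easy implications (b)$\Rightarrow$(c)$\Rightarrow$(a) are argued essentially as in~\cite{IMR}, and the geometric series is used in the same way in~\cite[Section~5]{M2}.

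\begin{remark}
Commutativity is a hypothesis of the theorem as stated in the introduction of~\cite{IMR}, but is not repeated in~\cite[Theorem~4.10]{IMR}. It is needed in~(d), as $A = \End(K^2)$ shows. Theorem~\ref{thm:diag} shows that it is needed nowhere else.
\end{remark}

\section{Semisimple topological rings}
\label{sec:WA}

\subsection{Pseudocompactness and linear compactness}

Let $R$ be a topological ring, and let $M$ be a topological module whose open submodules form a neighborhood basis at $0$. One calls $M$ \emph{pro-discrete} if it is complete, and \emph{pseudocompact} if in addition $M/U$ has finite length for each open submodule $U$. One calls $M$ \emph{linearly compact} if every family of \emph{closed cosets} (cosets of closed submodules) with the finite intersection property has a common point. The ring $R$ is \emph{left} pro-discrete, pseudocompact, or linearly compact if ${}_R R$ is so. We write $J_0(R)$ for the intersection of the open maximal left ideals.

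Recall that an open submodule is closed, and that any submodule containing it is open. A module is a topological module in the discrete topology exactly when its elements have open annihilators; we then call it \emph{discrete}. Since a complete subgroup is closed, an embedding with complete domain and dense image is an isomorphism.

The first lemma is standard~\cite{Zelinsky, Warner}, and we include its proof.

\begin{lemma}\label{lem:compact}
Pseudocompact modules are linearly compact, and linearly compact modules are pro-discrete.
\end{lemma}

\begin{proof}
Let $M$ be pseudocompact. By Zorn's lemma it suffices to find a common point for a \emph{maximal} family $\F$ of closed cosets with the finite intersection property. Such a family is closed under finite intersections, and contains each closed coset that meets all of its members.

Fix an open submodule $U$. Since $M/U$ has finite length, there is a minimal coset $C_0 + U$ among the cosets $C + U$ with $C \in \F$. For each $C \in \F$, minimality gives $C_0 + U = (C \cap C_0) + U \subseteq C + U$. So if we pick $x_U \in C_0$, then $x_U + U$ meets every $C \in \F$, and therefore belongs to $\F$. In particular $x_{U'} + U' \subseteq x_U + U$ whenever $U' \subseteq U$. The net $(x_U)$ is thus Cauchy, and its limit $x$ satisfies $x + U = x_U + U$ for all $U$. Every neighborhood of $x$ meets each of the closed sets $C \in \F$, so $x$ lies in all of them.

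For the second claim, a Cauchy net eventually lies in a single coset of each open submodule. These cosets have the finite intersection property, and a common point is a limit of the net.
\end{proof}

\subsection{The radical and complements}

Part~(1) below is known; compare~\cite[Section~3.1]{IM} for pseudocompact algebras. Part~(2) adapts the method of minimal supplements from module theory~\cite[Section~41]{Wisbauer}.

\begin{lemma}\label{lem:radical}
Let $R$ be left linearly compact.
\begin{enumerate}
\item $J(R) = J_0(R)$.
\item For each closed left ideal $L$, there is a closed left ideal $X$ with $L + X = R$ and $L \cap X \subseteq J_0(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $J(R) \subseteq J_0(R)$. As $J_0(R)$ is a left ideal, the reverse inclusion follows if $1 - x$ has a left inverse for each $x \in J_0(R)$. Let $U$ be an open left ideal. Then $R(1-x) + U = R$, for a maximal left ideal containing this sum would be open and would contain both $x$ and $1 - x$. Hence
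\[
C_U = \{r \in R \mid r(1-x) \in 1 + U\}
\]
is nonempty, and is a coset of the open left ideal $\{r \mid r(1-x) \in U\}$. Since $C_U \cap C_{U'} = C_{U \cap U'}$, these cosets have a common point $r$, and $r(1-x) = 1$.

(2) A left ideal $X$ satisfies $L + X = R$ exactly when it meets $1 + L$. By linear compactness, the intersection of a chain of closed left ideals with this property has it too. So there is a minimal such closed left ideal $X$. Suppose that an open maximal left ideal $P$ does not contain $L \cap X$. Then $R = (L \cap X) + P$, and the modular law gives $X = (L \cap X) + (P \cap X)$. Therefore $R = L + (P \cap X)$. But $P \cap X$ is closed and properly contained in $X$, contrary to minimality.
\end{proof}

The next lemma takes the place of Gabriel duality. Its selection of a maximal family of quotients follows the splitting lemma for products of simple modules in~\cite[Section~2]{IM}. Here we do not assume that $M$ is a product, and completeness replaces the exactness of inverse limits.

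\begin{lemma}\label{lem:retract}
Suppose that every discrete $R$-module is semisimple, and let $N$ be a closed submodule of a pseudocompact module $M$. There is a continuous homomorphism $\pi$ from $M$ to a product of simple discrete modules whose restriction to $N$ is a topological isomorphism.
\end{lemma}

\begin{proof}
Call a set $\Pp$ of open maximal submodules of $M$ \emph{independent} if $N \to \prod_{P \in F} M/P$ is onto for each finite $F \subseteq \Pp$. By Zorn's lemma we may choose a maximal independent set $\Pp$. Let $\pi \colon M \to \prod_{P \in \Pp} M/P$ be the natural map. Independence says that $\pi(N)$ is dense.

For finite $F \subseteq \Pp$, put $N_F = N \cap \bigcap_{P \in F} P$. We claim that each open maximal submodule $Q$ of $M$ contains some $N_F$. If not, then $Q \notin \Pp$, and every $N_F$ maps onto the simple module $M/Q$. Adding an element of $N_F$ therefore lets us change the $Q$-coordinate of an element of $N$ at will, without changing its coordinates in $F$. So $\Pp \cup \{Q\}$ is independent, a contradiction.

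If $U$ is any open submodule of $M$, then $M/U$ is semisimple of finite length. Thus $U$ is a finite intersection of open maximal submodules, and by the claim it contains some $N_F$. The $N_F$ therefore form a neighborhood basis at $0$ in $N$, so $\pi|_N$ is an embedding. Its domain is complete and its image is dense, so it is an isomorphism.
\end{proof}

\subsection{The structure theorem}

Let ${}_R\PC$ be the category of pseudocompact modules and continuous homomorphisms. Closed submodules and products of pseudocompact modules are pseudocompact, so kernels and products in ${}_R\PC$ are the usual ones. In particular, every short exact sequence begins, up to isomorphism, with the inclusion of a closed submodule, and it splits exactly when that inclusion has a continuous linear retraction. The simple objects are the simple discrete modules, because a nonzero object has a proper open submodule, which must be zero if the object is simple.

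\begin{theorem}[{\cite[Theorem~3.10]{IMR}}]\label{thm:WA}
For a topological ring $R$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the topological module ${}_R R$ is a product of simple discrete modules;
\item $R$ is left pro-discrete, and each closed left ideal is complemented by a closed left ideal;
\item $R$ is left pro-discrete, and each open left ideal is complemented;
\item there are division rings $D_i$ and right $D_i$-vector spaces $V_i$ such that $R$ is topologically isomorphic to $\prod_i \End_{D_i}(V_i)$, each factor having the finite topology;
\item $R$ is left pseudocompact and $J(R) = 0$;
\item $R$ is left linearly compact and $J(R) = 0$;
\item $R$ is left pseudocompact, and every short exact sequence in ${}_R\PC$ splits;
\item $R$ is left pseudocompact, and every object of ${}_R\PC$ is a product of simple objects.
\end{enumerate}
In (e) and (f), one may replace $J(R)$ by $J_0(R)$.
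\end{theorem}

\begin{proof}
The last sentence follows from Lemmas~\ref{lem:compact} and~\ref{lem:radical}(1). The same two lemmas give (e)$\Rightarrow$(f)$\Rightarrow$(b), and (b)$\Rightarrow$(c) holds because open left ideals are closed. For (a)$\Rightarrow$(e), a product of simple discrete modules is pseudocompact, and the kernels of its coordinate maps are maximal submodules with zero intersection.

(c)$\Rightarrow$(d). Let $L$ be an open left ideal. Every left ideal containing $L$ is open and so is complemented. Hence $R/L$ is semisimple. Being cyclic, it is a finite direct sum of simple modules, all of them discrete.

Let the $V_i$ represent the isomorphism classes of simple discrete modules. By Schur's lemma $V_i$ is a right vector space over the division ring $D_i = \End_R(V_i)^{\mathrm{op}}$. Consider the natural homomorphism
\[
\rho \colon R \to S = \prod_i \End_{D_i}(V_i).
\]
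The ring $S$ acts on each finite sum $W = V_{i_1} \oplus \dots \oplus V_{i_n}$, with repetitions allowed. The annihilators in $S$ of the elements of such sums form a neighborhood basis at $0$. Their preimages under $\rho$ are open left ideals, and by the previous paragraph every open left ideal $L$ arises in this way, as the annihilator of $1 + L \in R/L$. So $\rho$ is an embedding.

As $R$ is complete, it remains to see that $\rho(R)$ is dense. This is Jacobson's density theorem, whose standard proof~\cite{Bourbaki} we recall. Given $s \in S$ and $w \in W$, choose an $R$-linear projection $p$ of the semisimple module $W$ onto $Rw$. Each component $V_{i_k} \to V_{i_l}$ of $p$ is zero if $i_k \neq i_l$, and is otherwise multiplication by an element of $D_{i_k}$. So $p$ commutes with $s$, and $sw = spw = psw \in Rw$. Thus $s - \rho(r)$ annihilates $w$ for some $r \in R$, as required.

(d)$\Rightarrow$(a). Choose a basis $\B_i$ of each $V_i$. Evaluation on these bases identifies the topological module ${}_R R$ with $\prod_i V_i^{\B_i}$, and each nonzero $V_i$ is a simple discrete module.

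Conditions (a)--(f) are now known to be equivalent. If they hold, then $R$ is left pseudocompact. Moreover each discrete module is a sum of modules $R/L$ with $L$ open, and so is semisimple. In Lemma~\ref{lem:retract}, the map $(\pi|_N)^{-1}\pi$ is a continuous retraction of $M$ onto $N$, which proves~(g), and the case $N = M$ proves~(h). Conversely, (h) applied to ${}_R R$ gives~(a), while (g) applied to $0 \to L \to R \to R/L \to 0$ for open $L$ gives~(c).
\end{proof}

\end{document}
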